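\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bDiv}{\operatorname{\overline{div}}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Th}{\Theta}
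\newcommand{\vare}{\varepsilon}

\title[Jang equation and a Friedmann inequality]{On regularized solutions to Jang equation and a Friedmann inequality without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we bound the lifetime of observers in a globally hyperbolic spacetime by the density of matter. Assume the strong energy condition, and let $T(x)$ be the shorter of the age and the remaining lifetime of an event $x$. First, we prove that a closed spacelike hypersurface which admits no metric of positive scalar curvature contains a point where $2(\mu-|J|)\le n(n-1)/T^2$. The constant is sharp, and nothing is assumed about the second fundamental form. Second, we prove a local singularity theorem: a cube which is large compared with its density contains a point where $T$ is finite, with an explicit bound, whatever lies outside the cube. Third, we remove the boundary condition from the black hole existence theorem of Schoen and Yau. Lastly, we obtain the sharp inequality for infinite expanding universes of bounded age. The lifetime bounds allow a positive cosmological constant and hold in all dimensions.
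\end{abstract}

\maketitle

\section{Introduction}

\subsection{Initial data set and lifetime}
Let $(\fM,\fg)$ be a globally hyperbolic spacetime of dimension $n+1\ge4$, with connection $\fD$ and Lorentzian distance $d$. We assume throughout that for some $\lambda\ge0$
\begin{equation}\label{eq:SEC}
\Ric_\fg(V,V)\ge-n\lambda^2\quad\text{for all unit timelike vectors }V.
\end{equation}
For $\lambda=0$ this is the strong energy condition. In general it is the strong energy condition for matter in the presence of the cosmological constant $\Lambda=n(n-1)\lambda^2/2$.

Let $M\subset\fM$ be a connected smooth spacelike hypersurface without boundary. It need not be complete or Cauchy. Its future unit normal $\eta$ determines the \emph{initial data set} $(M,g,k)$, where $g$ is the induced metric and $k(X,X')=\fg(\fD_X\eta,X')$. We put
\[
\mu=\tfrac12\big(R_g-|k|^2+(\tr k)^2\big),\qquad J=\Div\big(k-(\tr k)g\big),\qquad \rho=\mu-|J|,
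\]
and call $\rho$ the \emph{density}. It includes the cosmological constant. A compact domain $E\subset M$ with nonempty smooth boundary is \emph{future} ($+$) or \emph{past} ($-$) \emph{trapped} if $\rH_{\pa E}\pm\tr_{\pa E}k\le0$ for the outward normal. Equality is allowed.

The \emph{remaining lifetime} and the \emph{age} of an event $x$ are
\[
T_+(x)=\sup_{q\in\fM}d(x,q),\qquad T_-(x)=\sup_{q\in\fM}d(q,x),
\]
and we write $T=\min(T_+,T_-)$. These functions are lower semicontinuous with values in $(0,\infty]$. Finiteness of $T_+(x)$ says much more than the existence of one incomplete geodesic: every timelike geodesic that meets the open set $I^+(x)$ is future incomplete. For $t\in(0,\infty]$ let
\[
\ct(t)=\lambda\coth(\lambda t)\quad\text{if }\lambda>0,\qquad \ct(t)=1/t\quad\text{if }\lambda=0.
\]
In a spatially flat Friedmann universe with Hubble rate $\dot a/a>0$, the Hamiltonian constraint gives $2\rho=n(n-1)(\dot a/a)^2$, and \eqref{eq:SEC} gives $\dot a/a\le\ct(T_-)$. Eliminating the Hubble rate, we get
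\begin{equation}\label{eq:Friedmann}
2\rho\le n(n-1)\ct(T)^2 .
\end{equation}
For $n=3$, $\lambda=0$ and mass density $\varrho$, this is the familiar age bound $T\le(3/8\pi G\varrho)^{1/2}$. We ask whether it survives when all symmetry is dropped.

\subsection{Jang equation and singularity theorems}
The argument above does not extend directly. Hawking's theorem bounds the lifetime when $\tr k$ is bounded away from zero at \emph{every} point of a Cauchy hypersurface \cite{HE}; see also \cite{NNCS}. The constraint equation forces $|\tr k|$ to be large only at \emph{some} points, and the hypersurface may expand in one place and contract in another. The known singularity theorems based on density or topology therefore carry further hypotheses. Senovilla \cite{Se} assumes expansion everywhere and a sign for the average scalar curvature. Andersson and Galloway \cite{AG} assume a smooth conformal infinity. Galloway and Ling \cite{GL} assume expansion in all directions. The Hawking--Penrose theorem \cite{HE} gives incompleteness but no bound on the lifetime.

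A different link between density and collapse was found by Schoen and Yau \cite{SY83}, and extended to higher dimensions in \cite{HKKZ}. If a compact initial data set has untrapped boundary and contains a region which is large compared with $\rho^{-1/2}$, then it contains an apparent horizon. The proof shows that Jang equation $\rH(f)-\rK(f)=0$ has no solution on the region, so that the solutions $f_s$ of the regularized equations
\begin{equation}\label{eq:SYreg}
\rH(f_s)-\rK(f_s)=sf_s
\end{equation}
from \cite{SY81} must blow up as $s\to0$. Zhao \cite{Z} studied the inside of the blowup regions through the \emph{capillary blowdown limit} $u=\lim s_jf_{s_j}$. He showed that if $u$ vanishes on a blowup region and $\rho>0$, then the region compactifies to a manifold of positive Yamabe type.

Our main point is that the rescaled regularized solutions are controlled by the lifetime, and that they in turn control the scalar curvature, with constants that do not involve $k$. Roughly speaking, every compact part of $M$ carries a metric $\bar g\ge g$ whose conformal Laplacian is bounded below by
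\[
2\rho-n(n-1)\ct(T)^2 .
\]
The precise statement is Theorem \ref{thm:main}. It has the following consequences.
\begin{enumerate}
\item If $M$ is closed and admits no metric of positive scalar curvature, then \eqref{eq:Friedmann} holds at some point of $M$ (Theorem \ref{thm:closed}). This is sharp.
\item Every cube in $M$, with distances $\ell_1,\dots,\ell_n$ between opposite faces, contains a point where
\begin{equation}\label{eq:local}
2\rho\le n^2\ct(T)^2+4\pi^2\sum_{i=1}^n\ell_i^{-2}
\end{equation}
(Theorem \ref{thm:local}). Thus a large dense cube forces a singularity within a time of order $\rho^{-1/2}$. There is no hypothesis on trapped surfaces, on expansion, on the boundary of the cube, or on the topology and asymptotics of $M$.
\item For $n\le6$, a cube on which $2\rho>4\pi^2\sum\ell_i^{-2}$ contains a trapped domain (Theorem \ref{thm:local}). No boundary condition is needed.
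\item In an infinite expanding universe of bounded age, \eqref{eq:Friedmann} holds for $\inf\rho$ and $\inf T_-$ (Theorem \ref{thm:open}). This is again sharp.
\end{enumerate}
These results use the density pointwise, so they give no information in vacuum. We do not treat the cases of equality, and we do not claim that the constants in \eqref{eq:local} are optimal.

Two ingredients come from earlier work. Akdemir \cite{Ak} recently wrote Jang equation as the wave operator on functions with unit timelike gradient, and compared its regularized solutions with Lorentzian distance functions, in order to prove Bartnik's splitting conjecture for compact Cauchy hypersurfaces; see also \cite{MO}. Lemmas \ref{lem:expansion} and \ref{lem:lifetime} are local forms of this idea. Lemma \ref{lem:identity} is a rearrangement of the Schoen--Yau identity \cite{SY81} for arbitrary graphs, due to Bray and Khuri \cite{BK}. We prove all three lemmas. The new estimate that joins the two ingredients is Proposition \ref{prop:pointwise}.

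In Section 2, we interpret the Jang operator in spacetime, solve a family of regularized equations, and recall Gromov's cube inequality. In Section 3, we construct barriers from a lower bound on the lifetime and from the absence of trapped domains, and use them to bound the rescaled solutions. We also show that a positive maximum of Zhao's blowdown limit bounds the remaining lifetime. In Section 4, we estimate the scalar curvature of an arbitrary graph and prove the main theorem. In Section 5, we deduce (1)--(4).

\section{Preliminaries}

\subsection{Notations}
For a smooth function $f$ on an open subset of $M$, let
\[
W=\sqrt{1+|\D f|^2},\qquad w=\frac{\D f}{W},\qquad h=\frac{\D^2f}{W},\qquad \bar g=g+df\otimes df .
\]
Then $\bar g$ is the metric of the graph of $f$ in $M\times\R$, and $\bar g^{ij}=g^{ij}-w^iw^j$. Barred symbols refer to $\bar g$. We identify symmetric tensors with endomorphisms using $g$. Direct computation gives $\bar\D f=w/W$, $|\bar\D f|_{\bar g}=|w|<1$, and
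\begin{equation}\label{eq:basic}
\D_Xw=hX-h(w,X)w,\qquad d\log W=h(w,\cdot),\qquad \bDiv X=\Div X+h(w,X).
\end{equation}
We write $\rH(f)=\tr_{\bar g}h=\Div w$ for the mean curvature of the graph with respect to its downward normal, and $\rK(f)=\tr_{\bar g}k$. The \emph{expansion} of $f$ is
\[
\Th(f)=W\big(\rK(f)-\rH(f)\big).
\]
If $f-\phi$ has a local maximum at $x$, then $\rH(f)\le\rH(\phi)$, $\rK(f)=\rK(\phi)$ and $\Th(f)\ge\Th(\phi)$ at $x$. \emph{Time reversal} replaces $(k,f,\Th,T_\pm)$ by $(-k,-f,-\Th,T_\mp)$.

An inequality $-\gamma\Delta+R\ge V$ on a domain means that $\int\gamma|d\varphi|^2+R\varphi^2\ge\int V\varphi^2$ for all smooth $\varphi$ with compact support in its interior.

\subsection{Expansion of a geodesic congruence}
\begin{lem}[cf.\ \cite{Ak}]\label{lem:expansion}
Let $\tau$ be a smooth function near a point of $M$ in $\fM$ such that $U=-\fD\tau$ is a future unit timelike vector field. Then $\Th(\tau|_M)=\Div_\fg U$ on $M$.
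\end{lem}

\begin{proof}
Let $f=\tau|_M$. Then $\eta(\tau)=W$, and the Gauss formula gives $\fD^2\tau=\D^2f-Wk$ on $TM$. The projection $X\mapsto X+\fg(X,U)U$ is an isometry from $(TM,\bar g)$ onto $U^\perp$. It preserves $\fD^2\tau$, because $\fD^2\tau(U,\cdot)=0$. Hence $\Div_\fg U=-\tr_{\bar g}(\D^2f-Wk)=\Th(f)$.
\end{proof}

\subsection{Existence of regularized solutions}
\begin{prop}\label{prop:exist}
Let $(\hat M,g)$ be a closed manifold with a smooth symmetric tensor $k$. Let $c_0,c_1,c_2$ be smooth functions with $c_0\ge0$, $c_1\ge0$ and $c_0+c_1>0$. Then
\begin{equation}\label{eq:general}
\rH(f)-\rK(f)=\Big(c_0+\frac{c_1}{W}\Big)f+c_2
\end{equation}
has a smooth solution, and $\max|f|\le\max\big((|\tr k|+|c_2|)/(c_0+c_1)\big)$.
\end{prop}

\begin{proof}
We replace $(k,c_2)$ by $(tk,tc_2)$ and use the continuity method in $t\in[0,1]$, starting from $f=0$. The linearized operator is elliptic with negative zeroth order coefficient, so it is invertible. It remains to prove estimates that are uniform in $t$, and we drop $t$ from the notation.

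The bound for $|f|$ follows by evaluating \eqref{eq:general} at the extrema of $f$. It implies $|\rH(f)|\le C$. The Jacobi equation for vertical translations of the graph reads
\[
\bar\Delta\log W=|h|_{\bar g}^2+\Ric_g(w,w)+w(\rH(f))+|\bar\D\log W|_{\bar g}^2 .
\]
We compute $w(\rH(f))$ from \eqref{eq:general}, with $\rK(f)=\tr k-k(w,w)$. We have $w(f)\ge0$, $\D_ww=\bar\D\log W$ and $w(1/W)=-\bar g(\bar\D f,\bar\D\log W)$. Therefore
\[
w(\rH(f))\ge-C-C|\bar\D\log W|_{\bar g}.
\]
Also $\bar\Delta f=\rH(f)/W\ge-C$. At a maximum point of $\log W+Bf$, where $B>0$, we have $\bar\D\log W=-B\bar\D f$, and so
\[
0\ge B^2|w|^2-C(1+B)
\]
with $C$ independent of $B$. For large $B$ this gives $W\le2$ at that point. Since $f$ is bounded, $W$ is bounded on $\hat M$. The H\"older gradient estimate and Schauder theory \cite[Chapters 13 and 6]{GT} give the higher estimates.
\end{proof}

\subsection{Cube inequality}
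A \emph{cube} $Q$ is the image of a smooth embedding of $[0,1]^n$. Let $\ell_i$ be the distance in $Q$ between the $i$-th pair of opposite faces, and put
\[
L(Q,g)=4\pi^2\sum_{i=1}^n\ell_i^{-2}.
\]
This number does not increase when the metric is enlarged. If $Q'\subset\Int Q$ runs through concentric cubes exhausting $\Int Q$, then $\limsup L(Q',g)\le L(Q,g)$.

Gromov's cube inequality \cite{Gr}, proved in all dimensions by Wang, Xie and Yu \cite[Theorem 1.1]{WXY}, states that a Riemannian cube of dimension $N$ with $R\ge\sigma>0$ satisfies $\sigma\le\frac{N-1}{N}L$. We need a spectral version, which follows by warping as in \cite[Theorem 1.4]{HKKZ}.

\begin{lem}\label{lem:cube}
If $-4\Delta+R\ge\sigma$ on a Riemannian cube $(Q,g)$ for a constant $\sigma$, then $\sigma\le L(Q,g)$.
\end{lem}

\begin{proof}
Let $v>0$ be the first Dirichlet eigenfunction of $-4\Delta+R$, and let $\phi=2\log v$. Then $R-2\Delta\phi-|d\phi|^2\ge\sigma$ in $\Int Q$. Fix a concentric cube $Q'\subset\Int Q$. The metric $g+e^{2\phi/N}|dy|^2$ on $Q'\times[0,l]^N$ has scalar curvature
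\[
R-2\Delta\phi-\Big(1+\frac1N\Big)|d\phi|^2\ge\sigma-\frac1N\max_{Q'}|d\phi|^2 .
\]
Apply the cube inequality, let $l\to\infty$, and then let $N\to\infty$. This gives $\sigma\le L(Q',g)$. Finally let $Q'$ exhaust $\Int Q$.
\end{proof}

\section{Bounds for regularized solutions}

\subsection{Barriers from the lifetime}
\begin{defn}
Let $D\subset M$ be compact and let $b$ be a positive smooth function on $M$. An \emph{upper $b$-barrier} for $D$ is a continuous function $f^+$ on a neighborhood of $D$ with the following property: if $f$ is smooth and $f-f^+$ has a local maximum at $x$, then $\Th(f)(x)\ge-b(x)$. A \emph{lower $b$-barrier} $f^-$ is defined by requiring $\Th(f)(x)\le b(x)$ at local minima of $f-f^-$.
\end{defn}

A smooth function with $\Th\ge0$ near $D$ is an upper $b$-barrier for every $b$, and one with $\Th\le0$ is a lower $b$-barrier. This applies to constants when $\tr k$ has a sign, since $\Th(0)=\tr k$.

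\begin{lem}\label{lem:lifetime}
If $b>n\ct(T_+)$ on $D$, then $D$ has an upper $b$-barrier. If $b>n\ct(T_-)$ on $D$, then $D$ has a lower $b$-barrier $f^-$ with $0<f^-\le T_-$.
\end{lem}

\begin{proof}
For each $x\in D$ there is $q\in I^+(x)$ with $n\ct(d(x,q))<b(x)$. Since $d$ is continuous and $D$ is compact, there are finitely many points $q_i$ such that $\delta=\max_id(\cdot,q_i)$ is positive and satisfies $n\ct(\delta)<b$ on a neighborhood of $D$ in $M$. Let $f^+=-\delta$ there.

Suppose $f-f^+$ has a local maximum at $x$. Choose $i$ with $d(x,q_i)=\delta(x)$, and let $\gamma$ be a maximizing unit speed geodesic from $x$ to $q_i$. Choose $0<t<\delta(x)$ with $n\ct(t)<b(x)$, and set
\[
\tau=-d(\cdot,\gamma(t))-(\delta(x)-t).
\]
This is the usual support function \cite{Es}. Since $\gamma$ maximizes beyond $\gamma(t)$, the points $x$ and $\gamma(t)$ are not cut points of each other, so $\tau$ is smooth near $x$ \cite[Chapter 9]{BEE}. By the reverse triangle inequality, $\tau\ge f^+$ near $x$, with equality at $x$. The field $U=-\fD\tau$ is the unit tangent field of the geodesics ending at $\gamma(t)$. The Raychaudhuri equation and \eqref{eq:SEC} give $\Div_\fg U\ge-n\ct(t)$ at $x$. As $f-\tau|_M$ has a local maximum at $x$, Lemma \ref{lem:expansion} yields
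\[
\Th(f)(x)\ge\Th(\tau|_M)(x)>-b(x).
\]
The second assertion follows by time reversal.
\end{proof}

\subsection{Solutions between barriers}
We localize the equation as follows. Let $D'$ be a compact smooth domain with $D\subset\Int D'$. Embed a neighborhood of $D'$ in a closed manifold $\hat M$, for instance by doubling a slightly larger domain. Extend $g$, $k$ and $b>0$ from $D'$ to $\hat M$ in any smooth way. Choose a smooth function $\xi\le1$ on $\hat M$, with $0$ as a regular value, such that $\xi<0$ on $D$ and $\xi=1$ on $\hat M\setminus\Int D'$. Choose a smooth $\chi\ge0$ with $\chi=0$ on $D$ and $\chi=1$ on $\{\xi\ge0\}$. If $D=M$ is closed, we simply take $\hat M=M$, $\xi=-1$ and $\chi=0$.

On $\{\xi>0\}$ let $\zeta=-\log\xi\ge0$. The vector field
\[
\frac{\D\zeta}{\sqrt{1+|\D\zeta|^2}}=-\frac{\D\xi}{\sqrt{\xi^2+|\D\xi|^2}}
\]
extends smoothly to $\hat M$. Hence there is a constant $A>0$ with $|\rH(\pm\zeta)-\rK(\pm\zeta)|\le A$. Since $\zeta\to\infty$ on approach to $\{\xi=0\}$, the function $f-\zeta$ attains its maximum over $\{\xi>0\}$ for every smooth $f$ on $\hat M$, provided this set is nonempty. At a maximum point $x_0$,
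\begin{equation}\label{eq:cutoff}
\chi(x_0)=1,\qquad \big(\rH(f)-\rK(f)\big)(x_0)\le A,\qquad f\le f(x_0)\ \text{ on }\hat M\setminus\Int D'.
\end{equation}

\begin{prop}\label{prop:between}
Suppose $D$ has an upper and a lower $b$-barrier, each with oscillation at most $\omega$ on some neighborhood of $D$. Then for every $s>0$ there is a smooth function $f$ near $D$ such that
\begin{equation}\label{eq:covariant}
\Th(f)=-sbf\quad\text{and}\quad |f|\le\frac1s+1+\omega\quad\text{on }D.
\end{equation}
In particular, $|\Th(f)|\le\big(1+s(1+\omega)\big)b$ on $D$.
\end{prop}

\begin{proof}
Choose $D'$ inside the neighborhoods in the hypothesis. By Proposition \ref{prop:exist} there is a solution on $\hat M$ of
\[
\rH(f)-\rK(f)=\Big(\frac{sb}{W}+A\chi\Big)f .
\]
On $D$ this is the equation in \eqref{eq:covariant}. By \eqref{eq:cutoff}, $f\le1$ on $\pa D'$. Let $x_1$ be a maximum point of $f-f^+$ over $D'$. If $x_1\in\pa D'$, then $f(x_1)\le1$. Otherwise the barrier property gives
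\[
(sb+A\chi W)f=-\Th(f)\le b\quad\text{at }x_1,
\]
so $f(x_1)\le1/s$. In both cases $f\le f(x_1)+\omega\le1/s+1+\omega$ on $D'$. The lower bound follows by time reversal.
\end{proof}

\subsection{Barriers from the absence of trapped domains}
The next lemma concerns only the initial data. Its proof follows the analysis of caps in \cite[Section 3]{Z}.

\begin{lem}\label{lem:trapped}
Let $n\le6$, let $Q$ be a cube, and let $D\subset\Int Q$ be compact. If $\Int Q$ contains no future trapped domain, then there is a smooth function with $\Th>0$ on $D$. If it contains no past trapped domain, then there is one with $\Th<0$ on $D$.
\end{lem}

\begin{proof}
By time reversal it suffices to prove the first assertion. Take $D'\subset\Int Q$. For $s>0$ let $f_s$ be a solution on $\hat M$ of
\[
\rH(f_s)-\rK(f_s)=sf_s+(A+1)\chi .
\]
By Proposition \ref{prop:exist}, $sf_s$ and $\rH(f_s)$ are bounded independently of $s$. By \eqref{eq:cutoff}, $f_s\le-1/s$ outside $\Int D'$. Let $m_s=\max f_s$. If $m_s<0$ for some $s$, then $\Th(f_s)=-Wsf_s>0$ on $D$, and we are done. Suppose instead that $m_s\ge0$ for all $s$. Choose a sequence $s\to0$ along which $sm_s\to c\ge0$.

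Consider the subgraphs $\cE_s=\{(x,t):t<f_s(x)-m_s\}$ in $\hat M\times\R$. With respect to the outward normal, their boundaries satisfy
\[
\rH_{\pa\cE_s}+\tr_{\pa\cE_s}k=-\big(sm_s+st+(A+1)\chi\big),
\]
where $k$ is extended trivially in the vertical direction. Graphs of uniformly bounded mean curvature are uniformly almost minimizing boundaries. In ambient dimension at most seven, a sequence of such boundaries subconverges locally in $C^{1,\alpha}$, with multiplicity one, to an embedded almost minimizing boundary \cite[Appendix A]{Ei}. Here the convergence is smooth, by elliptic regularity. So we obtain a limit $\cE$ with
\begin{equation}\label{eq:cap}
\rH_{\pa\cE}+\tr_{\pa\cE}k=-c-(A+1)\chi\le0 .
\end{equation}
The set $\cE$ is nonempty, because every $\pa\cE_s$ meets the compact set $\hat M\times\{0\}$. It lies in $D'\times\R$, and it is mapped into itself by downward translations.

The upward translates of $\cE$ therefore increase to a cylinder $E\times\R$ with $\emptyset\ne E\subset D'$. By the same compactness theorem, this cylinder has smooth boundary and satisfies \eqref{eq:cap}. Since $E$ lies in a cube, $\pa E$ is nonempty. Thus $\overline E$ is a future trapped domain in $\Int Q$, a contradiction.
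\end{proof}

\subsection{Capillary blowdown limit and lifetime}
The same barriers give a spacetime meaning to the function studied in \cite{Z}. The next result is not used later.

\begin{prop}\label{prop:blowdown}
Let $f_{s_j}$ solve \eqref{eq:SYreg} on a compact domain $D\subset M$, where $s_j\to0^+$, and suppose $s_jf_{s_j}\to u$ uniformly. Suppose $c=\max_Du$ is positive and is not attained on $\pa D$. Then there is a point $x\in D$ with $u(x)=c$ and $n\ct(T_+(x))\ge c$. For $\lambda=0$, this says that $T_+(x)\le n/c$.
\end{prop}

\begin{proof}
Otherwise $n\ct(T_+)<b$ on the compact set $\{u=c\}$ for some constant $b<c$. Let $f^+$ be an upper $b$-barrier for this set, and fix a small compact neighborhood of the set in $\Int D$. For large $j$, the maximum of $s_j(f_{s_j}-f^+)$ over this neighborhood is attained at an interior point $x_j$, and $s_jf_{s_j}(x_j)\to c$. But $Ws_jf_{s_j}=-\Th(f_{s_j})\le b$ at $x_j$, and $W\ge1$. This contradicts $b<c$.
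\end{proof}

\section{Scalar curvature of the graph}

The goal of this section is the following theorem.

\begin{thm}\label{thm:main}
Let $D\subset M$ be compact and let $b$ be a positive smooth function. Suppose that $b>n\ct(T)$ on $D$, or more generally that $D$ has an upper and a lower $b$-barrier. Then for every $\vare>0$ there is a smooth metric $\bar g=g+df\otimes df$ near $D$ such that, on $D$,
\begin{align}
-\frac{4(n-1)}{n-2}\bar\Delta+\bar R&\ge2\rho-\frac{n-1}{n}b^2-\vare,\label{eq:conformal}\\
-4\bar\Delta+\bar R&\ge2\rho-b^2-\vare.\label{eq:four}
\end{align}
\end{thm}

The functions given by Proposition \ref{prop:between} do not solve Jang equation, and their gradients are not bounded as $s\to0$. We therefore need an estimate for arbitrary graphs in which the error depends on $\Th(f)$ alone. It must not involve $k$, $W$, or derivatives of $\Th(f)$.

\subsection{The Schoen--Yau identity}
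For symmetric tensors $a,a'$ let $\hat a=a-(\tr_ga)g$ and
\[
S(a,a')=\langle\hat a,a'\rangle_g=\langle a,a'\rangle_g-(\tr_ga)(\tr_ga').
\]
In this notation the constraint equations read $R_g=2\mu+S(k,k)$ and $\Div\hat k=J$.

\begin{lem}[cf.\ \cite{SY81,BK}]\label{lem:identity}
Let $f$ be any smooth function, and put $a=h-k$ and $Y=\hat aw$. Then
\begin{equation}\label{eq:identity}
\bar R=2\big(\mu-J(w)\big)+S(a,a)-2\bDiv Y .
\end{equation}
\end{lem}

\begin{proof}
For any symmetric tensor $p$, the first formula in \eqref{eq:basic} gives
\[
\Div(\hat pw)=(\Div\hat p)(w)+S(p,h)-\langle\hat pw,hw\rangle .
\]
By the third formula in \eqref{eq:basic}, the last term cancels when we pass to $\bar g$:
\begin{equation}\label{eq:div}
\bDiv(\hat pw)=(\Div\hat p)(w)+S(p,h).
\end{equation}
From $\Div(\D^2f-(\Delta f)g)=\Ric_g(\D f,\cdot)$ and $\D\log W=hw$ we get
\[
(\Div\hat h)(w)=\Ric_g(w,w)-\langle\hat hw,hw\rangle .
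\]
Expanding with $\bar g^{ij}=g^{ij}-w^iw^j$ gives $\rH(f)^2-|h|^2_{\bar g}=-S(h,h)+2\langle\hat hw,hw\rangle$. The Gauss equation of the graph and \eqref{eq:div} now yield
\begin{align*}
\bar R&=R_g-2\Ric_g(w,w)+\rH(f)^2-|h|^2_{\bar g}\\
&=R_g-S(h,h)-2(\Div\hat h)(w)\\
&=2\mu+S(k,k)+S(h,h)-2\bDiv(\hat hw).
\end{align*}
By \eqref{eq:div} with $p=k$, we have $0=2\bDiv(\hat kw)-2J(w)-2S(k,h)$. Adding this to the previous line gives \eqref{eq:identity}.
\end{proof}

\subsection{A pointwise lower bound}
\begin{prop}\label{prop:pointwise}
Let $f$ be any smooth function. Write $\Th=\Th(f)$ and $Z=Y-\frac{n-1}{n}\Th\,\bar\D f$. Then
\begin{align}
\bar R&\ge2\rho-\frac{n-1}{n}\Th^2+\frac{n-2}{n-1}|Y|_{\bar g}^2+\frac{n}{n-1}|Z|_{\bar g}^2-2\bDiv Y,\label{eq:pt1}\\
\bar R&\ge2\rho-\Th^2+|Y|_{\bar g}^2-2\bDiv Y.\label{eq:pt2}
\end{align}
\end{prop}

\begin{proof}
Since $|w|<1$, we have $\mu-J(w)\ge\rho$. It remains to estimate $S(a,a)$ at a given point. Let $r=|w|$, so that $W^{-2}=1-r^2$. Choose a $g$-orthonormal basis $e_1,\dots,e_n$ with $w=re_1$. Then $\bar e_1=e_1/W,e_2,\dots,e_n$ is $\bar g$-orthonormal. Let $a^\perp$ be the restriction of $a$ to the span of $e_2,\dots,e_n$, and put
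\[
\beta=-W\tr a^\perp,\qquad m=\sum_{i\ge2}a_{1i}e_i .
\]
Then
\[
\Th=\beta-\frac{a_{11}}{W},\qquad Y=r(\beta\bar e_1+m),\qquad \bar\D f=r\bar e_1 .
\]
Using $|a^\perp|^2\ge(\tr a^\perp)^2/(n-1)$, we find
\begin{align}
S(a,a)&=-2a_{11}\tr a^\perp+2|m|^2+|a^\perp|^2-(\tr a^\perp)^2\notag\\
&\ge2\beta(\beta-\Th)+2|m|^2-\frac{n-2}{n-1}(1-r^2)\beta^2 .\label{eq:S}
\end{align}
The right side of \eqref{eq:S} equals
\[
-\frac{n-1}{n}\Th^2+\frac{n-2}{n-1}\big(r^2\beta^2+|m|^2\big)+\frac{n}{n-1}\Big[\Big(\beta-\frac{n-1}{n}\Th\Big)^2+|m|^2\Big].
\]
Since $r<1$, the middle bracket is at least $|Y|^2_{\bar g}$ and the last one is at least $|Z|^2_{\bar g}$. This proves \eqref{eq:pt1}. The right side of \eqref{eq:S} is also at least
\[
\beta^2-2\beta\Th+r^2\beta^2+2|m|^2\ge-\Th^2+|Y|_{\bar g}^2,
\]
which proves \eqref{eq:pt2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $b>n\ct(T)$ on $D$, then both barriers exist by Lemma \ref{lem:lifetime}. Taking $s$ small in Proposition \ref{prop:between}, we obtain $f$ with $\Th(f)^2\le b^2+\vare$ on $D$. For $\kappa>0$ and $\varphi$ with compact support in $\Int D$, integration by parts gives
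\begin{equation}\label{eq:parts}
\int\big(\kappa|Y|_{\bar g}^2-2\bDiv Y\big)\varphi^2=\int\kappa|Y|_{\bar g}^2\varphi^2+4\varphi\,Y(\varphi)\ge-\frac4\kappa\int|d\varphi|_{\bar g}^2 ,
\end{equation}
where the integrals use the volume of $\bar g$. With $\kappa=\frac{n-2}{n-1}$, this and \eqref{eq:pt1} give \eqref{eq:conformal}. With $\kappa=1$, this and \eqref{eq:pt2} give \eqref{eq:four}.
\end{proof}

\section{Friedmann inequalities}

We will use the following observation. The function $n\ct(T)$ is nonnegative and upper semicontinuous. So if a continuous function exceeds it on a compact set, then there is a positive smooth function $b$ strictly between the two on that set. The same holds for $T_\pm$.

\subsection{Closed universes}
\begin{thm}\label{thm:closed}
Suppose $M$ is closed and admits no metric of positive scalar curvature. Then there is a point $x\in M$ with
\[
2\rho(x)\le n(n-1)\ct(T(x))^2 .
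\]
If $\tr k\ge0$ on $M$, then $T$ may be replaced by $T_-$.
\end{thm}

\begin{proof}
Otherwise there is a smooth $b>n\ct(T)$ with $\frac{n-1}{n}b^2<2\rho$ on $M$. Apply Theorem \ref{thm:main} with $D=M$ and small $\vare$. By \eqref{eq:conformal}, the first eigenvalue of the conformal Laplacian of $\bar g$ is positive. If $v>0$ is a first eigenfunction, then $v^{4/(n-2)}\bar g$ has positive scalar curvature, a contradiction. If $\tr k\ge0$, we use a constant as the upper barrier, so only $b>n\ct(T_-)$ is needed.
\end{proof}

\begin{rmk}\label{rmk:sharp}
The constant is sharp for every $n$ and $\lambda$. Let $(M,g_0)$ be a flat torus and let $\fg=-dt^2+a(t)^2g_0$ on $(0,\infty)\times M$, where $a=t$ if $\lambda=0$ and $a=\sinh\lambda t$ if $\lambda>0$. Then $\Ric_\fg(\pa_t,\pa_t)=-n\lambda^2$, and $\Ric_\fg(e,e)=\lambda^2+(n-1)\ct(t)^2\ge n\lambda^2$ for unit vectors $e$ tangent to the slices. The mixed components vanish, so \eqref{eq:SEC} holds. On each slice $T_-=t$, $T_+=\infty$ and $2\rho=n(n-1)\ct(t)^2$. The Einstein static universe shows that the topological hypothesis cannot be dropped.
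\end{rmk}

Writing $\rho=\Lambda+\rho_m$, where $\rho_m$ is the density of matter, we get a singularity theorem with positive cosmological constant. It needs neither a conformal infinity nor an expanding slice.

\begin{cor}
Suppose $\lambda>0$, $M$ is closed, and $\rho_m>0$ on $M$. Then either $M$ admits a metric of positive scalar curvature, or there is a point of $M$ where $\sinh^2(\lambda T)\le\Lambda/\rho_m$. In particular, if $\fM$ is timelike geodesically complete, then $M$ admits positive scalar curvature.
\end{cor}

\begin{proof}
We have $n(n-1)\ct(T)^2=2\Lambda+2\Lambda/\sinh^2(\lambda T)$, and $T\equiv\infty$ in a timelike geodesically complete spacetime.
\end{proof}

\subsection{A local singularity theorem}
\begin{thm}\label{thm:local}
Let $Q\subset M$ be a cube and let $L=L(Q,g)=4\pi^2\sum_i\ell_i^{-2}$.
\begin{enumerate}
\item There is a point $x\in Q$ with $2\rho(x)\le n^2\ct(T(x))^2+L$.
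\item Suppose that $\tr k\le0$ on $Q$, or that $n\le6$ and $\Int Q$ contains no past trapped domain. Then \textup{(1)} holds with $T_+$ in place of $T$. The time reversed statement holds as well.
\item If $n\le6$ and $2\rho>L$ on $Q$, then $\Int Q$ contains a future or past trapped domain. This holds for every initial data set, without reference to $\fM$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose one of the assertions fails. Then there is a positive smooth function $b$ with $2\rho-b^2>L$ on $Q$ such that every concentric cube $Q'\subset\Int Q$ has an upper and a lower $b$-barrier. In case (1), choose $b>n\ct(T)$ and use Lemma \ref{lem:lifetime}. In case (2), choose $b>n\ct(T_+)$; the lower barrier is then a constant or comes from Lemma \ref{lem:trapped}. In case (3), take $b$ to be a small constant and use Lemma \ref{lem:trapped} twice. In this last case \eqref{eq:SEC} is not used.

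Choose $\vare>0$ and $Q'$ so that $2\rho-b^2\ge L(Q',g)+2\vare$ on $Q'$. By \eqref{eq:four}, there is a metric $\bar g\ge g$ on $Q'$ with
\[
-4\bar\Delta+\bar R\ge L(Q',g)+\vare\ge L(Q',\bar g)+\vare .
\]
This contradicts Lemma \ref{lem:cube}.
\end{proof}

\begin{rmk}
\begin{enumerate}
\item Let $\lambda=0$ and suppose $2\rho\ge L+\sigma$ on $Q$ for some $\sigma>0$. Then there is a point of $Q$ from which all future timelike curves, or all past timelike curves, have length at most $n/\sqrt\sigma$. Every subcube that satisfies the same hypothesis contains such a point. The hypothesis involves only the data on $Q$.
\item Part (3) should be compared with \cite{SY83} and \cite{HKKZ}. There the cube lies in a compact initial data set whose boundary satisfies $\rH>|\tr_{\pa M}k|$, and the horizon may lie outside the cube. Here there is no boundary condition, and the trapped domain lies in the cube. Our threshold for $\rho$ exceeds the one in \cite{HKKZ} by the factor $(n+1)/n$.
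\item Other obstructions to positive scalar curvature can be used in place of Lemma \ref{lem:cube}. For example, it is proved in \cite{O1,O2} that a closed manifold with $-4\Delta+R\ge\sigma>0$ has Urysohn $(n-2)$-width at most $C_n/\sqrt\sigma$. Hence \eqref{eq:four} shows that every closed $M$, of any topology, contains a point where $2\rho\le n^2\ct(T)^2+C_n^2/\mathrm{UW}_{n-2}(M,g)^2$.
\end{enumerate}
\end{rmk}

\subsection{Infinite expanding universes}
When the barriers have bounded oscillation, the term $Z$ in \eqref{eq:pt1} lets us recover the sharp constant on large cubes.

\begin{thm}\label{thm:open}
Suppose that $\tr k\ge0$ on $M$, that $T_0\le T_-\le T_1$ on $M$ for constants $0<T_0\le T_1<\infty$, and that $M$ contains cubes $Q$ with $L(Q,g)$ arbitrarily small. Then
\[
2\inf_M\rho\le n(n-1)\ct(T_0)^2 .
\]
\end{thm}

\begin{rmk}
The condition on cubes holds, for instance, if $M=\R^n$ and $g$ is bounded below by a multiple of the Euclidean metric. Equality holds in the universal cover of the spacetime in Remark \ref{rmk:sharp}.
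\end{rmk}

\begin{proof}
Fix constants $b>n\ct(T_0)$ and $s>0$, and put
\[
F=\frac1s+1+T_1,\qquad V=2\inf_M\rho-\frac{n-1}{n}(sbF)^2 .
\]
We claim that $V\le0$. The theorem then follows by letting $s\to0$ and $b\to n\ct(T_0)$.

Suppose $V>0$, and let $Q$ be any cube. The zero function is an upper $b$-barrier for $Q$. By Lemma \ref{lem:lifetime} there is a lower $b$-barrier with values in $(0,T_1]$. Proposition \ref{prop:between} gives $f$ with $\Th=-sbf$ and $|f|\le F$ on $Q$. Let
\[
\psi=\frac{sb}{2n}f^2,\qquad \tilde g=e^{2\psi}\bar g\ge g .
\]
Then $\bar\D\psi=-\frac1n\Th\bar\D f$, so $Y=Z-(n-1)\bar\D\psi$. Substitute this in \eqref{eq:pt1} and use
\[
e^{2\psi}\tilde R=\bar R-2(n-1)\bar\Delta\psi-(n-1)(n-2)|d\psi|^2_{\bar g}.
\]
The terms $\bar\Delta\psi$ and $|d\psi|_{\bar g}^2$ cancel, and we obtain
\[
e^{2\psi}\tilde R\ge V+2|Z|_{\bar g}^2-2\big(\bDiv Z+(n-2)Z(\psi)\big).
\]
In terms of $\tilde Z=e^{-2\psi}Z$, this reads
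\[
\tilde R\ge e^{-2\psi}V+2|\tilde Z|_{\tilde g}^2-2\Div_{\tilde g}\tilde Z .
\]
Integrating by parts as in \eqref{eq:parts}, we get $-4\tilde\Delta+\tilde R\ge e^{-sbF^2/n}V$ on $Q$. By Lemma \ref{lem:cube},
\[
e^{-sbF^2/n}V\le L(Q,\tilde g)\le L(Q,g).
\]
The left side is positive and independent of $Q$, while the right side can be made arbitrarily small. This contradiction proves the claim.
\end{proof}

\end{document}
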